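\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lr}{\mathfrak{r}}
\newcommand{\lnil}{\mathfrak{n}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\TI}{\textup{\textbf{TI}}}
\newcommand{\TOCI}{\textup{\textbf{TOCI}}}

\title{Normal Forms, Tensor Isomorphism, \\ and an Exact Converse of the Holant Theorem}
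\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Young showed that two sets of tensors have the same Holant values exactly when their orbit closures intersect. This is weaker than being related by a holographic transformation, and the computational relationship between the two notions has been unclear. Holographic equivalence is hard for tensor isomorphism, whereas orbit closure intersection was only known to be hard for graph isomorphism and for unitary equivalence.

We give two ways to encode arbitrary orbits as closed orbits. (I) Every orbit of a complex reductive group, closed or not, contains an explicit normal form that is unique up to the maximal compact subgroup. This extends the Kempf--Ness theorem and gives a converse of the Holant theorem with no nonvanishing hypothesis and no limits. The normal form is found by linear algebra and polynomially many geodesically convex optimizations. Given an oracle for these optimizations, tensor isomorphism, Holant-indistinguishability, and unitary tensor isomorphism are therefore polynomial-time equivalent. (II) In positive characteristic, orbit closure intersection is hard for tensor isomorphism over finite fields, with no oracle. In characteristic two this holds already for smooth cubic forms.
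\end{abstract}

\section{Introduction}
A nilpotent Jordan block $F \neq 0$ is not similar to the zero matrix, yet no trace $\tr(F^k)$ tells them apart. The number $\tr(FF^\dagger)$ does, and traces of words in $F$ and $F^\dagger$ determine any matrix up to unitary similarity \cite{Spe40}. But these traces change under a general similarity. To use them, we would need to select a distinguished unitary class inside each similarity class. For one matrix, the Jordan form does this. We show how to do it for every set of tensors.

\paragraph{The Holant Theorem and Its Converses.}
A Holant problem asks for the contraction of a tensor network whose vertices carry tensors, or \emph{signatures}, from a set $\fc$. By Valiant's Holant theorem \cite{Val08}, a simultaneous change of basis, called a \emph{holographic transformation}, preserves the value of every network. Xia \cite{Xia10} conjectured the converse, which fails because of vanishing signatures \cite{CGW16}. Young \cite{You25} proved the converse for real signatures in the non-bipartite setting. Cai and Young \cite{CY25} proved that, in general, $\fc$ and $\gc$ have the same Holant values if and only if their $\GL_q$-orbit closures intersect. They recover an actual transformation when both sets are quantum-nonvanishing. Orbit closures have since been used in the Holant dichotomy on every finite domain \cite{Zho26}.

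\paragraph{Three Isomorphism Problems.}
Orbit equality for tensors defines the complexity class $\TI$ of Grochow and Qiao \cite{GQ23}. It captures isomorphism of algebras, and over finite fields it contains code equivalence. Orbit closure intersection defines the class $\TOCI$ of Lysikov and Walter \cite{LW24}, for which Holant-indistinguishability is complete \cite{CY25}. The third problem is equivalence under unitary transformations \cite{CGQTZ24}. It reduces to each of the other two \cite{LW24}. We know of no earlier reduction in any other direction. In particular, the gadgets used for $\TI$ typically produce tensors whose orbit closures all contain $0$. Mulmuley \cite{Mul17} conjectured that orbit closure intersection is solvable in polynomial time. The main evidence of difficulty has been hardness for graph isomorphism \cite{LW24}, a problem with a quasipolynomial algorithm \cite{Bab16}.

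\paragraph{Normal Forms and Convex Optimization.}
Kempf and Ness \cite{KN79} proved that the shortest vectors in a \emph{closed} orbit form a single unitary orbit. Finding one is a geodesically convex problem \cite{BFGOWW19}. This fact underlies the normal form of multipartite quantum states \cite{VDD03}, the minimal canonical form of tensor networks \cite{AMN23}, and an algorithm for orbit closure intersection of matrix tuples \cite{AGLOW18}. Vectors whose orbit closure contains $0$ have canonical degenerations as well \cite{Kem78,Kir84,Nes84}, and these can be refined iteratively \cite{HKKP23}. In general, however, these constructions leave the orbit and identify inequivalent tensors. Belitskii's algorithm \cite{Ser00} stays inside the orbit by normalizing one block at a time, but it is specific to tuples of matrices.

\paragraph{Our Results.}
We associate to each finite signature set $\fc$ a \emph{normal form} $\fc^\natural$ lying in the orbit of $\fc$.

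\begin{theorem*}[first main theorem, Theorem~\ref{thm:main1}]
There is a holographic transformation from $\fc$ to $\gc$ if and only if $\fc^\natural$ and $\gc^\natural$, each taken together with its adjoints, have the same Holant values. On domain size $q$, a normal form is computed by polynomially many arithmetic operations and at most $q^2$ calls to a scaling oracle.
\end{theorem*}

The scaling oracle (Definition~\ref{def:oracle}) exactly solves the convex problems of Kempf and of Kempf--Ness for one vector. It never compares two inputs. Relative to this oracle, the three isomorphism problems above are polynomial-time equivalent (Corollary~\ref{cor:equivalent}). The normal form exists for every complex reductive group (Theorem~\ref{thm:normal}), and has a short certificate that can be checked without the oracle. It also yields an exact converse over $\rr$, and reduces SLOCC equivalence of arbitrary pure quantum states to local unitary equivalence.

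The construction follows the outline of Belitskii's algorithm. We normalize one piece of the vector, pass to a subgroup that preserves this normalization, and repeat. These subgroups are usually not reductive, so the theorems of Kempf, Kirwan, Ness, and Luna do not apply to them directly. The key is that each subgroup can be made to have a Levi factor closed under adjoints. Orthogonal projection then removes the action of the unipotent radical canonically, and only Lie algebras ever need to be computed.

The oracle is not known to run in polynomial time, so we do not prove that $\TI = \TOCI$ over $\cc$ in the bit model. In positive characteristic we obtain hardness outright, with the Frobenius map playing the role of complex conjugation.

\begin{theorem*}[second main theorem, Theorem~\ref{thm:main2}]
Tensor isomorphism over $\ff_4$ reduces in deterministic polynomial time to orbit closure intersection for $\SL_N(\overline{\ff}_2)$ acting on cubic forms. The forms produced are smooth and have closed orbits.
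\end{theorem*}

Proposition~\ref{prop:allp} gives hardness for another action in each positive characteristic. Thus an algorithm of the kind conjectured by Mulmuley, in any one positive characteristic, would solve tensor isomorphism over the prime field in polynomial time.

\section{Background and Preliminaries}
Outside Section~\ref{sec:frobenius}, all groups are complex linear algebraic groups. We write $A^\circ$ for the identity component of $A$ and $\la$ for its Lie algebra.

\subsection{Holant and Bi-Holant}
A \emph{signature} of shape $(\ell,r)$ on domain $[q]$ is a tensor $F \in (\cc^q)^{\otimes \ell} \otimes ((\cc^q)^*)^{\otimes r}$, viewed as a $q^\ell \times q^r$ matrix. Its conjugate transpose $F^\dagger$ has shape $(r,\ell)$. A matrix $T \in \GL_q$ acts by the holographic transformation $T \cdot F = T^{\otimes \ell} F (T^{-1})^{\otimes r}$. Signature sets are finite indexed lists, and we compare $\fc$ and $\gc$ only when corresponding signatures have the same shape.

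A \emph{grid} is a multigraph with a signature at each vertex and a bijection between the inputs of that signature and the incident edge ends. Its \emph{Holant value} is the sum, over all maps from the edges to $[q]$, of the product of the selected entries. In a \emph{Bi-Holant} grid, each edge joins a contravariant input to a covariant input. We call $\fc$ and $\gc$ \emph{(Bi-)Holant-indistinguishable} if replacing $\fc$ by $\gc$ changes the value of no (Bi-)Holant grid.

\begin{theorem}[Cai and Young \cite{CY25}]\label{thm:cy}
$\fc$ and $\gc$ are Bi-Holant-indistinguishable if and only if $\overline{\GL_q \fc} \cap \overline{\GL_q \gc} \neq \varnothing$.
\end{theorem}

\begin{theorem}[Young \cite{You25}]\label{thm:young}
Two sets of real signatures are Holant-indistinguishable if and only if a real orthogonal matrix transforms one to the other.
\end{theorem}

\subsection{Self-Adjoint Groups and the Moment Map}
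Let $V$ be a finite-dimensional Hermitian space. For $A \subset \GL(V)$, let $K_A$ be the group of unitary elements of $A$. A group $R \subset \GL(V)$ is \emph{self-adjoint} if $R^\dagger = R$. Such a group is reductive, and each of its elements is uniquely $ke^Y$ with $k \in K_R$ and $Y \in \lr$ Hermitian. In particular $R = K_R R^\circ$. Every reductive subgroup of $\GL(V)$ is self-adjoint for some inner product. We write $V^R$ for the space of vectors fixed by $R$.

The \emph{moment map} $\mu(x)$ is the orthogonal projection of $xx^\dagger$ onto $\lr$. It is the Hermitian element of $\lr$ satisfying
\begin{equation}\label{eq:moment}
\tr(\mu(x)Y) = x^\dagger Y x \quad\text{for all } Y \in \lr .
\end{equation}
Call $x$ \emph{minimal} for $R$ if $\mu(x) = 0$.

\begin{theorem}[Kempf--Ness \cite{KN79}; Hilbert--Mumford criterion \cite{Bir71,Kem78}]\label{thm:kn}
Let $R$ be self-adjoint and $x \in V$.
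\begin{enumerate}[label=(\arabic*)]
\item The minimal vectors in $\overline{Rx}$ form exactly one $K_R$-orbit. A minimal vector has a closed orbit and a self-adjoint stabilizer.
\item There are $r \in R$ and a Hermitian $\gamma \in \lr$ such that $\lim_{t \to \infty} e^{-t\gamma} r x$ exists and is minimal.
\end{enumerate}
\end{theorem}
To get (2) from the usual criterion, conjugate a one-parameter subgroup that reaches the closed orbit so that its limit is minimal. Then conjugate it inside the self-adjoint stabilizer of that limit so that its generator is Hermitian.

\begin{theorem}[Luna \cite{Lun73}]\label{thm:luna}
Let $x_0$ be minimal for $R$, with stabilizer $H$. Let $s,s'$ be orthogonal to $\lr x_0$, with $0 \in \overline{Hs}$ and $0 \in \overline{Hs'}$. If $r \in R$ and $r(x_0+s) = x_0+s'$, then $r \in H$.
\end{theorem}
Indeed, let $\mathcal N$ be the null cone of $H$ in $(\lr x_0)^\perp$. The slice theorem shows that $[r,s] \mapsto r(x_0+s)$ maps $R \times_H \mathcal N$ bijectively onto a fiber of the quotient $V \to V/\!\!/R$.

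Now let $R$ be connected and self-adjoint, and let $\beta \in \lr$ be Hermitian. Write $V_a(\beta)$ for its $a$-eigenspace, and define $V_{\geq a}(\beta)$ and $V_{>a}(\beta)$ as sums of eigenspaces. Let $L_\beta$ be the centralizer of $\beta$ in $R$. Let $U_\beta \subset R$ be the unipotent group whose Lie algebra is the sum of the positive eigenspaces of $[\beta,\cdot]$. Then $P_\beta = L_\beta U_\beta$ is parabolic, and $R = K_R P_\beta$. Put
\[
\lev^0_\beta = \{Y \in \lr : [\beta,Y] = 0,\ \tr(\beta Y) = 0\}.
\]
If $\beta$ has rational eigenvalues, this is the Lie algebra of a connected self-adjoint group $L^0_\beta$, and $L_\beta = e^{\cc\beta} L^0_\beta$.

\begin{definition}[Adapted]
Let $c = \tr(\beta^2)$, and let $x_\beta$ be the component of $x$ in $V_c(\beta)$. Say $\beta$ is \emph{adapted} to $x$ if $\beta$ has rational eigenvalues, $x \in V_{\geq c}(\beta)$, and $0 \notin \overline{L^0_\beta x_\beta}$.
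\end{definition}

\begin{theorem}[Kempf \cite{Kem78}, Kirwan \cite{Kir84}, Ness \cite{Nes84}]\label{thm:kempf}
Every nonzero $x \in V$ has exactly one adapted Hermitian $\beta \in \lr$. It is nonzero if and only if $0 \in \overline{Rx}$.
\end{theorem}
When $\beta \neq 0$, it generates Kempf's optimal destabilizing subgroup. Optimal subgroups are conjugate under $U_\beta$, and exactly one of them is self-adjoint.

\subsection{Model of Computation}
Over $\cc$ we count arithmetic operations and comparisons on real numbers \cite{BSS89}. Tensors are given by all their entries, and a connected group is given by a basis of its Lie algebra. Kernels, orthogonal projections, and exponentials of nilpotent matrices take polynomial time. Section~\ref{sec:frobenius} uses the ordinary bit model.

\section{Balanced Vectors}
In this section $R$ is connected and self-adjoint. We show how to normalize a vector partially, so that the remaining freedom is an explicit subgroup of $R$.

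\begin{definition}[Balanced, core]\label{def:balanced}
Let $x,x_0 \in V$, and put $\beta = \mu(x_0)$, $c = \tr(\beta^2)$, and $s = x_\beta - x_0$. Say $x$ is \emph{balanced} with \emph{core} $x_0$ if there is a Hermitian $\gamma \in \lr$ such that
\begin{enumerate}[label=(B\arabic*)]
\item $0 \neq x_0 \in V_c(\beta)$ and $x \in V_{\geq c}(\beta)$;
\item $[\beta,\gamma] = 0$, $\gamma x_0 = 0$, and $s \in V_{>0}(\gamma)$;
\item $s$ is orthogonal to $\lev^0_\beta x_0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:core}
If \textup{(B1)} and \textup{(B2)} hold, then $\beta$ is adapted to $x$, $\gamma \in \lev^0_\beta$, and $x_0$ is minimal for $L^0_\beta$ and lies in $\overline{L^0_\beta x_\beta}$. If $\beta \neq 0$, then $\|x_0\| = 1$.
\end{proposition}
\begin{proof}
Suppose $\beta \neq 0$. By \eqref{eq:moment}, $c = x_0^\dagger \beta x_0 = c\|x_0\|^2$, so $\|x_0\| = 1$. Choose a self-adjoint maximal torus whose Lie algebra contains $\beta$, and identify its weights with Hermitian matrices using the trace form. Decomposing $x_0$ into weight vectors gives $\beta = \sum_\omega \|x_{0,\omega}\|^2 \omega$, and each weight that occurs has $\tr(\omega\beta) = c$. Hence $\beta$ is the point closest to the origin in the affine span of these weights. The weights and the trace form are rational, so $\beta$ has rational eigenvalues. This is trivially true when $\beta = 0$ as well.

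By \eqref{eq:moment}, $x_0^\dagger Y x_0 = 0$ for all $Y \in \lev^0_\beta$, so $x_0$ is minimal for $L^0_\beta$. Also $\tr(\beta\gamma) = x_0^\dagger\gamma x_0 = 0$, so $\gamma \in \lev^0_\beta$. Now $e^{-t\gamma}x_\beta \to x_0$ by (B2). Thus $\overline{L^0_\beta x_\beta}$ contains a nonzero minimal vector, and by Theorem~\ref{thm:kn}(1) it does not contain $0$.
\end{proof}

\begin{lemma}\label{lem:exist}
The $R$-orbit of every nonzero $x$ contains a balanced vector.
\end{lemma}
\begin{proof}
Let $\beta$ be adapted to $x$, and apply Theorem~\ref{thm:kn}(2) to $L^0_\beta$ and $x_\beta$. After moving $x$ by an element of $L^0_\beta$, there is a Hermitian $\gamma \in \lev^0_\beta$ such that $e^{-t\gamma}x_\beta$ tends to some $x_0 \in V_c(\beta)$ that is minimal for $L^0_\beta$. Since $\beta$ is adapted, $x_0 \neq 0$.

The matrix $x_0x_0^\dagger$ commutes with $\beta$, hence so does $\mu(x_0)$. As $\mu(x_0)$ is also orthogonal to $\lev^0_\beta$, it is a multiple of $\beta$, and \eqref{eq:moment} gives $\mu(x_0) = \|x_0\|^2\beta$. If $\beta \neq 0$, apply $e^{t\beta}$ for the real $t$ that makes $\|x_0\| = 1$. Now $\mu(x_0) = \beta$, and (B1) and (B2) hold.

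For (B3), note that $\gamma$ preserves $\lev^0_\beta x_0$, so orthogonality may be checked in each $V_a(\gamma)$ separately. Go through the positive eigenvalues $a$ of $\gamma$ in increasing order, writing $s_a$ for the current component of $s$ in $V_a(\gamma)$. Choose $Y \in \lev^0_\beta$ with $[\gamma,Y] = aY$ such that $-Yx_0$ is the projection of $s_a$ onto $\lev^0_\beta x_0$, and replace $x$ by $e^Yx$. This adds $Yx_0$ to $s_a$, and otherwise changes $x_\beta$ only in $V_{>a}(\gamma)$. It preserves (B1) and (B2). After the last eigenvalue, (B3) holds.
\end{proof}

The final paragraph of this proof is linear algebra. The rest consists of two geodesically convex problems: finding Kempf's optimal weighted flag, and minimizing $\|l x_\beta\|$ over $l \in L^0_\beta$. We give their exact solution a name.

\begin{definition}[Scaling oracle]\label{def:oracle}
Given $\lr$ and $x \neq 0$, the \emph{scaling oracle} returns some $r \in R$, $x_0$, and $\gamma$ such that $rx$ satisfies (B1) and (B2), together with the spectral decompositions of $\beta$ and $\gamma$.
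\end{definition}

\begin{definition}[$B(x_0)$]
For a core $x_0$ with $\beta = \mu(x_0)$, let $H$ be the stabilizer of $x_0$ in $L^0_\beta$, and define $B(x_0) = H^\circ U_\beta$.
\end{definition}
The group $H$ is self-adjoint by Theorem~\ref{thm:kn}(1), and $B(kx_0) = kB(x_0)k^{-1}$ for $k \in K_R$.

\begin{lemma}\label{lem:rigid}
Let $x,x'$ be balanced with cores $x_0,x_0'$. If $g \in R$ and $gx = x'$, then $g = kb$ for some $b \in B(x_0)$ and some $k \in K_R$ with $kx_0 = x_0'$.
\end{lemma}
\begin{proof}
For any $k \in K_R$ we may replace $(x',x_0',g)$ by $(k^{-1}x',k^{-1}x_0',k^{-1}g)$. Since $R = K_RP_\beta$, we may therefore assume $g = lu$ with $l \in L_\beta$ and $u \in U_\beta$. Then $x' \in V_{\geq c}(\beta)$ and $x'_\beta = lx_\beta$. As $l$ normalizes $L^0_\beta$, it follows that $\beta$ is adapted to $x'$. By Theorem~\ref{thm:kempf} and Proposition~\ref{prop:core}, $\mu(x_0') = \beta$.

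Write $l = e^{z\beta}l_0$ with $z \in \cc$ and $l_0 \in L^0_\beta$. Then $l_0x_\beta = e^{-zc}x'_\beta$, so $x_0$ and $e^{-zc}x_0'$ are both $L^0_\beta$-minimal vectors in $\overline{L^0_\beta x_\beta}$. By Theorem~\ref{thm:kn}(1), $x_0' = e^{z\beta}k_0x_0$ for a unitary $k_0 \in L^0_\beta$. If $\beta \neq 0$, both cores have norm one, so $z$ is purely imaginary. Hence $e^{z\beta}k_0$ is unitary in every case. Removing this factor, we may assume that $x_0' = x_0$ and $l \in L^0_\beta$.

Now $l(x_0+s) = x_0+s'$. Both $s$ and $s'$ are orthogonal to $\lev^0_\beta x_0$ by (B3), and both have $0$ in their $H$-orbit closures by (B2). Theorem~\ref{thm:luna}, applied to $L^0_\beta$, gives $l \in H = K_HH^\circ$. So $g \in K_H B(x_0)$, and $K_H$ fixes $x_0$.
\end{proof}

\section{The Exact Converse}
\subsection{The Normal Form}
To iterate Lemma~\ref{lem:rigid}, we need a class of groups that contains the nonreductive groups $B(x_0)$.

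\begin{definition}[Admissible]
A connected group $A \subset \GL(V)$ with unipotent radical $N$ is \emph{admissible} if $A = R \ltimes N$ for a self-adjoint group $R$.
\end{definition}
Here $R$ is connected and equals $A \cap A^\dagger$. Indeed, $A \cap A^\dagger$ contains $R$ and is reductive, so it meets $N$ trivially. The Lie algebras are easy to find: $\lr = \la \cap \la^\dagger$, and $\lnil$ is the radical of the form $\tr(XY)$ on $\la$.

Let $A$ be admissible, and let $v \in V$ not be fixed by $A$. The subspaces $V_0 = V$ and $V_{i+1} = \lnil V_i$ are $A$-stable and decrease to $0$. Let $j$ be the largest index with $\la v \subset V_j$. Let $u$ be the component of $v$ orthogonal to $V_j$, and let $\pi$ be the orthogonal projection onto $V_j \cap V_{j+1}^\perp$. Since $A$ is connected, $Av \subset u + V_j$, and $j$, $u$, $\pi$ depend only on the orbit $Av$.

Being self-adjoint, $R$ preserves each $V_i^\perp$. So it commutes with $\pi$ and fixes $u$. The group $N$ acts trivially on $V_j/V_{j+1}$. Setting $\tau(n) = \pi(nu)$, we obtain
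\begin{equation}\label{eq:affine}
\pi(nrw) = r\pi(w) + \tau(n) \quad\text{for all } n \in N,\ r \in R,\ w \in u+V_j .
\end{equation}
Hence $\tau$ is a homomorphism to the additive group of $V$, and $\tau(rnr^{-1}) = r\tau(n)$. For $Y \in \lnil$ we have $Yu \in V_j$, so $\tau(e^Y) = \pi(Yu)$. Thus $M = \tau(N) = \pi(\lnil u)$ is an $R$-stable subspace, and $N_1 = \ker\tau$ is a unipotent normal subgroup of $A$.

\begin{definition}[Step]\label{def:step}
A \emph{step} takes $(v,A)$ to a pair $(v_1,A_1)$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item Move $v$ by an element of $N$ so that $\pi(v)$ is orthogonal to $M$.
\item Let $y$ be the component of $\pi(v)$ orthogonal to $V^R$. If $y = 0$, put $v_1 = v$ and $B = R$. Otherwise choose $r \in R$ such that $ry$ is balanced with some core $y_0$, and put $v_1 = rv$ and $B = B(y_0)$.
\item Put $A_1 = BN_1$.
\end{enumerate}
\end{definition}

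A step is always possible, by \eqref{eq:affine} and Lemma~\ref{lem:exist}. Since $R$ preserves $M^\perp$, we still have $\pi(v_1) \perp M$.

\begin{lemma}\label{lem:step}
The group $A_1$ is admissible, and $\dim A_1 < \dim A$. Suppose steps take $(v,A)$ to $(v_1,A_1)$ and $(v',A)$ to $(v_1',A_1')$, and $gv_1 = v_1'$ for some $g \in A$. Then there is a $k \in K_A$ with $g \in kA_1$ and $A_1' = kA_1k^{-1}$.
\end{lemma}
\begin{proof}
The group $A_1$ is either $R \ltimes N_1$ or $H^\circ \ltimes U_\beta N_1$, so it is admissible. If $M = 0$ and $y = 0$, then $\pi(\la v) = 0$ by \eqref{eq:affine}, contrary to the choice of $j$. If $M \neq 0$, then $\dim N_1 < \dim N$. If $y \neq 0$, we claim that $\dim B < \dim R$. When $\beta \neq 0$, this holds because $B \subset L^0_\beta U_\beta$. When $\beta = 0$, the core $y_0 \in \overline{Ry}$ is nonzero and orthogonal to $V^R$, so its stabilizer is a proper subgroup of the connected group $R$.

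For the second statement, $v$ and $v'$ lie in one $A$-orbit, so both steps use the same $u$, $\pi$, $\tau$, $M$, and $N_1$. Write $g = nr$ with $n \in N$ and $r \in R$. By \eqref{eq:affine},
\[
\tau(n) = \pi(v_1') - r\pi(v_1) \in M \cap M^\perp = 0 .
\]
So $n \in N_1$ and $r\pi(v_1) = \pi(v_1')$. If $\pi(v_1) \in V^R$, then $A_1 = A_1' = RN_1$ contains $g$, and we take $k = 1$. Otherwise, the components of $\pi(v_1)$ and $\pi(v_1')$ orthogonal to $V^R$ are balanced, and $r$ maps the first to the second. Lemma~\ref{lem:rigid} gives $k \in K_R$ with $r \in kB$ and $B' = kBk^{-1}$. Since $N_1$ is normal in $A$, this $k$ has both required properties.
\end{proof}

A \emph{run} from $(v,A)$ performs steps until it reaches a pair $(w,C)$ in which $C$ fixes $w$. Steps are defined using only the inner product, so a unitary map carries runs to runs.

\begin{lemma}\label{lem:run}
Suppose runs from $(v,A)$ and $(v',A)$ end at $(w,C)$ and $(w',C')$. Every $g \in A$ with $gw = w'$ lies in $K_AC$.
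\end{lemma}
\begin{proof}
Induct on $\dim A$. If $A$ fixes $v$, then $C = A$ and there is nothing to prove. Otherwise $A$ does not fix $v' \in Av$ either, so the runs begin with steps to some $(v_1,A_1)$ and $(v_1',A_1')$. Write $w = av_1$ and $w' = a'v_1'$ with $a \in A_1$ and $a' \in A_1'$. Lemma~\ref{lem:step}, applied to $a'^{-1}ga$, gives $k \in K_A$ with $A_1' = kA_1k^{-1}$ and
\[
g \in a'kA_1a^{-1} = kA_1 .
\]
Applying $k^{-1}$ to the rest of the second run gives a run from $(k^{-1}v_1',A_1)$ whose final vector is $k^{-1}w'$. The element $k^{-1}g \in A_1$ maps $w$ to this vector. By induction, $k^{-1}g \in K_{A_1}C$.
\end{proof}

\begin{definition}[Normal form]
Let $G \subset \GL(V)$ be self-adjoint. A \emph{normal form} of $v \in V$ is the final vector $v^\natural$ of any run from $(v,G^\circ)$.
\end{definition}

\begin{theorem}\label{thm:normal}
Let $G$ be self-adjoint and $K = K_G$.
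\begin{enumerate}[label=(\arabic*)]
\item The normal forms in each $G$-orbit form exactly one $K$-orbit.
\item Every minimal vector is a normal form.
\item For a normal form $w$, the stabilizer $K_w$ is a maximal compact subgroup of $G_w$.
\item Given $v$, one can compute $v^\natural$ and a $g \in G$ with $gv = v^\natural$ in time polynomial in $\dim V$, with at most $\dim G$ calls to the scaling oracle.
\item Being a normal form has a certificate that is checkable in polynomial time without the oracle.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Runs terminate by Lemma~\ref{lem:step}, and $K$ preserves the set of normal forms. Suppose $gw = w'$ for normal forms $w,w'$, where the run for $w$ ends at $(w,C)$. Write $g = k_0g_0$ with $k_0 \in K$ and $g_0 \in G^\circ$. Lemma~\ref{lem:run}, applied to $w$ and $k_0^{-1}w'$, gives
\begin{equation}\label{eq:transporter}
g \in KC .
\end{equation}
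As $C$ fixes $w$, we get $w' \in Kw$.

(2) Let $v$ be minimal and not fixed by $G^\circ$. In the first step $N$ is trivial and $\pi$ is the identity. The vector $y$ has $\mu(y) = \mu(v) = 0$, so it is balanced and is its own core. Then $B(y)$ fixes $v$, and the run ends without moving $v$.

(3) By \eqref{eq:transporter}, $G_w = K_wC$. So $G_w/K_w \cong C/K_C$, which is contractible because $C$ is admissible. A compact subgroup with contractible quotient is maximal.

(4) There are at most $\dim G$ steps. Each makes at most one oracle call. Everything else, including (B3) and a basis of $\la_1$, is linear algebra and exponentiation of nilpotent matrices.

(5) First, suppose $x$ is balanced with core $x_0$. Then so is every vector in $B(x_0)x$. Indeed, $U_\beta$ preserves (B1) and $x_\beta$, and $h \in H^\circ$ preserves (B1) and (B3). For (B2), write $h = kp$, with $k \in H^\circ$ unitary and $p$ in the parabolic subgroup of $H^\circ$ defined by $\gamma$, and replace $\gamma$ by $k\gamma k^{-1}$.

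By this and \eqref{eq:affine}, later steps preserve the conditions established by earlier ones. So a normal form $w$ has a run that starts at $w$ and never moves it. The certificate lists the cores, the matrices $\gamma$, and the spectral decompositions for this run. At each step the verifier checks $\pi(w) \perp M$ and, if $y \neq 0$, (B1)--(B3). It then checks that the last Lie algebra annihilates $w$.
\end{proof}

\subsection{Holant Values of Normal Forms}
View $\fc$ as a vector in the direct sum of its tensor spaces, with the standard inner product. We add a summand $\cc^q$, in which $\fc$ has component $0$. Then $\GL_q$ is a self-adjoint subgroup of $\GL(V)$ whose unitary elements form $\mathrm{U}_q$, and $\fc$ has a normal form $\fc^\natural$. Let $D(\fc)$ be the list consisting of the signatures of $\fc$ followed by their conjugate transposes.

The next proposition is the known passage from unitary equivalence to closed orbits; see \cite{LW24}.

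\begin{proposition}\label{prop:double}
The following are equivalent: \textup{(a)} $\gc \in \mathrm{U}_q\fc$; \textup{(b)} $D(\gc) \in \GL_q D(\fc)$; \textup{(c)} $D(\fc)$ and $D(\gc)$ are Bi-Holant-indistinguishable.
\end{proposition}
\begin{proof}
We have $(T \cdot F)^\dagger = (T^\dagger)^{-1} \cdot F^\dagger$, so (a) implies (b). By Theorem~\ref{thm:cy}, (b) implies (c). The same identity shows that $\|e^{tY}D(\fc)\|^2$ is an even function of $t \in \rr$ for every Hermitian $Y$. So $D(\fc)$ is minimal, and likewise $D(\gc)$. Given (c), their closed orbits meet by Theorem~\ref{thm:cy}, and Theorem~\ref{thm:kn}(1) gives (a).
\end{proof}

\begin{theorem}[first main theorem]\label{thm:main1}
Let $\fc$ and $\gc$ be finite sets of complex signatures on domain $[q]$. There is a $T \in \GL_q$ with $T\fc = \gc$ if and only if $D(\fc^\natural)$ and $D(\gc^\natural)$ are Bi-Holant-indistinguishable. Each normal form is computed in polynomial time with at most $q^2$ calls to the scaling oracle.
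\end{theorem}
\begin{proof}
By Theorem~\ref{thm:normal}(1), $T$ exists if and only if $\gc^\natural \in \mathrm{U}_q\fc^\natural$. Apply Proposition~\ref{prop:double} and Theorem~\ref{thm:normal}(4).
\end{proof}

\section{Unconditional Hardness in Positive Characteristic}\label{sec:frobenius}
In this section closures are Zariski closures. The Frobenius map is polynomial, so a vector in a representation can record which points are rational over a finite field. This is the mechanism behind Lang's theorem \cite{Lan56}. We first use it in its simplest form. Equivalence of trilinear forms under $\GL_n(\ff)$ is $\TI$-complete over any field $\ff$ \cite{GQ23}.

\begin{proposition}\label{prop:allp}
Fix a prime $p$ and let $W = \overline{\ff}_p^{\,n}$. Tensor isomorphism over $\ff_p$ reduces in polynomial time to orbit closure intersection for $\GL(W)$ acting on
\[
(W^*)^{\otimes 3} \oplus (W \otimes \mathrm{Sym}^pW^*) \oplus (W^* \otimes \mathrm{Sym}^pW).
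\]
\end{proposition}
\begin{proof}
The last two summands are the homogeneous polynomial self-maps of degree $p$ of $W$ and of $W^*$. Let $\varphi$ and $\psi$ be the maps that raise each coordinate to the $p$th power, and send a trilinear form $F$ over $\ff_p$ to $(F,\varphi,\psi)$.

Write $g^{(p)}$ for the entrywise $p$th power of $g$. The maps $g\varphi$ and $g\psi$ have coefficient matrices $Z = g(g^{(p)})^{-1}$ and $(Z^{-1})^\top$. We have $g^{(p)} = Z^{-1}g$ and $(g^{-1})^{(p)} = g^{-1}Z$. So the coordinate ring of $\GL(W)$ is a finite module over the subring generated by the entries of $Z$ and $Z^{-1}$. The orbit map of $(F,\varphi,\psi)$ is therefore finite, and its image is closed. Finally, $g$ fixes $(\varphi,\psi)$ if and only if $Z = I$, that is, $g \in \GL_n(\ff_p)$.
\end{proof}

In characteristic two, a single cubic form can carry both the tensor and the rational structure. We start from equivalence of alternating trilinear forms, which is also $\TI$-complete \cite{GQT21}. The part of our gadget that does not depend on the input is a Hermitian form over $\ff_4$, read as a cubic polynomial.

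\begin{theorem}[second main theorem]\label{thm:main2}
Tensor isomorphism over $\ff_4$ reduces in deterministic polynomial time to the following problem: given two smooth cubic forms in $N$ variables with coefficients in $\ff_4$, decide whether their $\SL_N(\overline{\ff}_2)$-orbit closures intersect. The forms produced have closed orbits.
\end{theorem}
\begin{proof}
Let $F$ and $F'$ be alternating trilinear forms over $\ff_4$. After comparing the dimensions of their radicals and passing to the quotients, we may assume that both are forms on $\ff_4^n$ with zero radical. In this proof, a bar denotes entrywise squaring. In the $2n+1$ variables $x = (x_i)$, $y = (y_i)$, and $z$, define
\begin{equation}\label{eq:cubic}
f_F = \bar x^\top y + \bar y^\top x + z^3 + a_F(x), \qquad a_F(x) = \sum_{i<j<k} F(e_i,e_j,e_k)\,x_ix_jx_k .
\end{equation}
We show that the orbit of $f_F$ is closed, and that it contains $f_{F'}$ if and only if $F$ and $F'$ are equivalent over $\ff_4$.

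\emph{The orbit is closed.} The partial derivatives of $f_F$ are $x_i^2$, $y_i^2 + \partial_ia_F(x)$, and $z^2$. They have no common nonzero root, so $f_F$ is smooth. If its orbit were not closed, the Hilbert--Mumford criterion \cite{Kem78} would give a nontrivial one-parameter subgroup of $\SL_{2n+1}$ along which $f_F$ has a limit $f_0$. The resultant of the partial derivatives is an invariant, so the partial derivatives of $f_0$ also have no common nonzero root.

Choose coordinates $t_i$ that diagonalize the subgroup, with weights $w_i$, and choose $i$ with $|w_i| > 0$ largest. The gradient of $f_0$ is nonzero at the $i$th coordinate vector, so $f_0$ contains a monomial $t_i^2t_j$. Every monomial of $f_0$ has weight zero. Hence $w_j = -2w_i$, contrary to the choice of $i$.

\emph{Equivalent cubics come from equivalent tensors.} For a cubic form $f$, let $\Delta f$ be the trilinear form $(u,v,w) \mapsto \partial_u\partial_v\partial_wf$. The map $\Delta$ commutes with linear substitutions. In characteristic two its kernel is spanned by the monomials that contain a square. So $\Delta f_F$ is $F$ applied to the $x$-coordinates, and its radical is the subspace $\{x = 0\}$.

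Suppose $f_F \circ \Phi = f_{F'}$ for an invertible $\Phi$ over $\overline{\ff}_2$. Then $\Phi$ preserves $\{x = 0\}$. Both forms restrict to $z^3$ there, so the last coordinate of $\Phi$ does not involve $y$. Thus
\[
\Phi(x,y,z) = (gx,\ hy + mx + bz,\ d^\top x + ez),
\]
and applying $\Delta$ gives $F \circ g = F'$. The terms of $f_F \circ \Phi$ that involve $y$ are $\bar x^\top\bar g^\top hy + \bar y^\top\bar h^\top gx$. Comparing with \eqref{eq:cubic} gives
\begin{equation}\label{eq:gh}
\bar g^\top h = I \quad\text{and}\quad \bar h^\top g = I .
\end{equation}
The first equation implies $\bar h^\top = \bar{\bar g}^{-1}$, and then the second implies $\bar{\bar g} = g$. So $g \in \GL_n(\ff_4)$.

\emph{Equivalent tensors give equivalent cubics.} Suppose $F \circ g = F'$ with $g \in \GL_n(\ff_4)$. Take $h = (\bar g^\top)^{-1}$, $b = d = 0$, and $e = \det g$. Then \eqref{eq:gh} holds, $e^3 = 1$, and $\det\Phi = e \cdot e^{-2} \cdot e = 1$. The difference $a_F(gx) - a_{F'}(x)$ lies in $\ker\Delta$, so it equals $\bar x^\top Qx$ for a matrix $Q$. Put $X = \bar g^\top m$, so that $\bar X^\top = \bar m^\top g$. Then
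\[
f_F \circ \Phi - f_{F'} = \bar x^\top\big(X + \bar X^\top + Q\big)x .
\]
It remains to solve $X_{ij} + X_{ji}^2 = Q_{ij}$ for all $i,j$. For $i = j$ this is a monic quadratic equation. For a pair $i \neq j$, eliminating $X_{ij}$ leaves a monic quartic equation in $X_{ji}$. All of these have roots in $\overline{\ff}_2$, so a suitable $m$ exists.
\end{proof}

\section{More Corollaries of the Main Theorems}
\subsection{Indistinguishability, \TI, and \TOCI}
\begin{corollary}\label{cor:equivalent}
Given the scaling oracle, the following problems on complex signature sets are equivalent under polynomial-time many-one reductions: \textup{(a)} holographic equivalence; \textup{(b)} Bi-Holant-indistinguishability; \textup{(c)} equivalence under $\mathrm{U}_q$. The reductions preserve the domain size and the maximum arity, and they process the two inputs separately.
\end{corollary}
\begin{proof}
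The map $\fc \mapsto \fc^\natural$ reduces (a) to (c). By Proposition~\ref{prop:double}, the map $D$ reduces (c) to both (a) and (b).

To reduce (b) to (c), write $\fc = v_0 + y$, with $v_0$ fixed by $\GL_q$ and $y$ orthogonal to all fixed vectors. If $y \neq 0$, call the oracle on $y$ to get $y_0$ and $\beta$. Output $v_0 + y_0$ if $y \neq 0$ and $\beta = 0$, and output $v_0$ otherwise. By Proposition~\ref{prop:core} and Theorem~\ref{thm:kempf}, the output is a minimal vector in $\overline{\GL_q\fc}$. Theorems~\ref{thm:cy} and~\ref{thm:kn}(1) finish the proof.
\end{proof}

The proof of Theorem~\ref{thm:main2} applies equally to $\GL_N$. So deciding projective equivalence of smooth cubic hypersurfaces over $\overline{\ff}_2$ is also hard for tensor isomorphism over $\ff_4$.

\subsection{Other Groups and Real Signatures}
The transformations that preserve non-bipartite Holant values are the complex orthogonal ones. The unitary elements of $\mathrm{O}_q(\cc)$ form $\mathrm{O}_q(\rr)$, so Theorems~\ref{thm:normal} and~\ref{thm:young} give the following.

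\begin{corollary}
Two complex signature sets are related by a complex orthogonal matrix if and only if the lists of real and imaginary parts of their $\mathrm{O}_q(\cc)$-normal forms are Holant-indistinguishable.
\end{corollary}

Two pure states in $\cc^{n_1} \otimes \cdots \otimes \cc^{n_m}$ are \emph{SLOCC-equivalent} if they lie in one orbit of $\GL_{n_1} \times \cdots \times \GL_{n_m}$. Theorem~\ref{thm:normal} applies to all states, including those that the normal form of \cite{VDD03} sends to zero.

\begin{corollary}
Two pure states are SLOCC-equivalent if and only if their normal forms are related by local unitaries.
\end{corollary}

Finally, the conditional converse of \cite{CY25} fails for real transformations. Normal forms give an exact converse in this case too.

\begin{corollary}
Every real signature set $\fc$ has a real normal form $\fc^\natural \in \GL_q(\rr)\fc$. Real sets $\fc$ and $\gc$ are related by some $T \in \GL_q(\rr)$ if and only if these normal forms are Holant-indistinguishable.
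\end{corollary}
\begin{proof}
We construct a run in which all vectors and moves are real and all groups are stable under conjugation. The linear systems in a step have real coefficients, so they have real solutions. In Lemma~\ref{lem:exist}, $\beta$ is real by uniqueness, and Theorem~\ref{thm:kn}(2) holds with real $r$ and $\gamma$ \cite{Bir71,RS90}. So the core is real, and $A_1$ is stable under conjugation.

Let this run end at $(\fc^\natural,C)$, with $C = R \ltimes N$, and suppose $T\fc^\natural = \gc^\natural$ for a real $T$. By \eqref{eq:transporter}, $T = ke^Yn$ with $k$ unitary, $Y \in \lr$ Hermitian, and $n \in N$. This expression is unique, because $K_C \subset R$ and the polar decomposition in $R$ is unique. Conjugating it shows that $k$ is real. Hence a real orthogonal matrix maps $\fc^\natural$ to $\gc^\natural$. Theorem~\ref{thm:young} now gives both directions.
\end{proof}

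It remains open whether the oracle in Corollary~\ref{cor:equivalent} can be removed. The oracle decides whether $0 \in \overline{Rx}$, for which no polynomial-time algorithm is known, and its exact answers can be algebraic numbers of very large size.

\end{document}
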